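# Nerves of convex sets versus embeddability: the last case of Wegner's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wegner suggested in 1967 that if a $d$-dimensional complex does not embed in $\mathbb R^{2d}$, then its barycentric subdivision is not the nerve of convex sets in $\mathbb R^{2d}$. This is known for $d\ne2$. We show that it is false for $d=2$. More generally, for every $m\ge4$ we determine exactly for which dimensions of the complex a representation of the barycentric subdivision in $\mathbb R^m$ forces an embedding in $\mathbb R^m$. This also disproves a conjecture of Tancer and Tonkonog. We then strengthen Tancer's theorem that some $d$-complexes are not $2d$-representable. Such complexes can have bounded degree and arbitrarily large girth, and for $d\ge3$ they occur in every homeomorphism type.

## 1. Introduction

All complexes are finite. A simplicial complex $X$ is *$m$-representable* if there are convex sets $C_v\subset\mathbb R^m$, one for each vertex, such that a nonempty vertex set $\sigma$ is a face exactly when $\bigcap_{v\in\sigma}C_v\neq\emptyset$. The barycentric subdivision $\operatorname{sd}L$ has the nonempty faces of $L$ as vertices and the chains of such faces as faces.

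### Known results

Wegner [14] and, independently, Perel'man [7] proved that every $d$-dimensional complex is $(2d+1)$-representable. Wegner proposed the following statement and proved it for $d=1$.

> **(W$_d$)** If a $d$-dimensional complex $L$ does not embed in $\mathbb R^{2d}$, then $\operatorname{sd}L$ is not $2d$-representable.

Tancer [12] proved that $\operatorname{sd}L$ is not $2d$-representable whenever the van Kampen obstruction of the $d$-complex $L$ is nonzero. (This is what the proof in [12] establishes; the words "vanishing" and "$d$-representable" in its Theorem 1.1 are misprints.) In particular, the barycentric subdivision of the $d$-skeleton of the $(2d+2)$-simplex is not $2d$-representable, so the bound $2d+1$ is sharp. The obstruction is complete for $d\ne2$, so (W$_d$) holds for $d\neq2$. It is incomplete for $d=2$ [5], and (W$_2$) was left open.

Tancer and Tonkonog [13, Conjecture 3.2] conjectured that $L$ embeds piecewise linearly (PL) in $\mathbb R^m$ if and only if $\operatorname{sd}L$ is the nerve of a *good cover* in $\mathbb R^m$. This is a family of open sets all of whose nonempty intersections are contractible. They proved the conjecture in the metastable range $3\dim L\le 2m-3$. To my knowledge this is the strongest previous result in this direction.

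Tancer [11] also showed, using projective planes of growing order, that no fixed dimension suffices to represent all complexes whose facets pairwise share at most one vertex.

### New results

**Theorem 1.** *Let $m\ge4$ and $(2m-2)/3\le k\le m$. There is a $k$-dimensional complex $L$ with no topological embedding in $\mathbb R^m$ such that $\operatorname{sd}L$ is the nerve of a family of open convex sets in $\mathbb R^m$.*

Combining this with [12] and [13] gives the following.

**Corollary.**

1. *(W$_d$) holds if and only if $d\ne2$.*
2. *Let $m\ge4$ and $k\le m$. The implication "$\operatorname{sd}L$ is $m$-representable $\Rightarrow$ $L$ embeds in $\mathbb R^m$" holds for all $k$-dimensional $L$ if and only if $3k\le2m-3$.*
3. *The Tancer–Tonkonog conjecture fails in every dimension $m\ge4$, even for convex sets and topological embeddings.*

We make no claim about $m\le3$.

The second theorem shows that complexes can need dimension $2d+1$ without having any embedding obstruction. Call a complex on $n$ vertices *$(d,\varepsilon)$-mixing* if

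- $n\ge1/\varepsilon$ and it has at most $\varepsilon n^2$ edges, and
- for any $d+1$ pairwise disjoint sets of at least $\varepsilon n$ vertices each, some face has a vertex in each set.

**Theorem 2.** *For every $d\ge1$ there are $\varepsilon>0$ and $\Delta$ such that the following hold.*

*(a) No $(d,\varepsilon)$-mixing complex is $2d$-representable.*

*(b) For every $g$ there is a $d$-dimensional complex that is not $2d$-representable and whose facets form a $(d+1)$-uniform hypergraph of maximum degree at most $\Delta$ and girth greater than $g$.*

*(c) If $d\ge3$, every $d$-dimensional complex is homeomorphic to one that is not $2d$-representable. In particular, some triangulated $d$-balls and $d$-spheres need dimension $2d+1$.*

Girth refers to Berge cycles, so girth greater than $2$ means that facets pairwise share at most one vertex. Thus (b) replaces the unboundedness statement from [11] by the exact value $2d+1$. Part (c) fails for $d=1,2$: triangulated $d$-spheres are then polytopal, and the facets of the dual polytope represent them in $\mathbb R^{d+1}$.

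The topological scheme behind Theorem 1 combines two forced linking numbers with a Borromean-type obstruction. It is due to Segal and Spież [8], Freedman, Krushkal and Teichner [5], and Segal, Skopenkov and Spież [9]. The new ingredient is a version of it that can be realized by convex sets. Theorem 2 plays a positive-fraction theorem against expansion, as in [11], but uses this to transfer a representation from one complex to another.

Homology and cohomology have coefficients in $\mathbb Z/2$. We use the same symbol for a complex and its underlying space, and $*$ denotes the join.

## 2. A criterion for representability

Let $\mathcal P$ be a finite polyhedral complex in $\mathbb R^m$ whose vertices are labelled by vertices of a simplicial complex $L$. Labels may repeat. For a cell $R$, let $\operatorname{lab}R$ be the set of labels of its vertices.

**Lemma 3.** *Suppose each face $\tau\in L$ with at least two vertices is assigned a cell $B_\tau\in\mathcal P$ with $\operatorname{lab}B_\tau=\tau$. Suppose each vertex $v$ is assigned a compact convex set $B_v$, not necessarily a cell. Assume:*

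*(i) $B_v\cap B_\tau=\emptyset$ for every vertex $v$ and every nonempty face $\tau$ with $v\notin\tau$.*

*(ii) Every chain $\tau_0\subsetneq\dots\subsetneq\tau_r$ of nonempty faces has a lift, that is, cells $R_0\subset\dots\subset R_r$ of $\mathcal P$ with $\operatorname{lab}R_s=\tau_s$ and $R_s\subset B_{\tau_s}$ for all $s$.*

*Then $\operatorname{sd}L$ is the nerve of a family of open convex sets in $\mathbb R^m$.*

*Proof.* Put $E_v=B_v$ for vertices. For the other faces, let $E_\tau$ be the union of the relative interiors of those faces of $B_\tau$ whose label set is all of $\tau$. This set is convex, because a face of $B_\tau$ containing an interior point of a segment in $B_\tau$ contains the whole segment.

For incomparable faces $\tau,\rho$ we have
$$E_\tau\cap B_\rho=\emptyset. \tag{1}$$
If one of them is a vertex, this follows from (i). Otherwise a common point would show that some cell with label set $\tau$ is a face of $B_\rho$, giving $\tau\subset\rho$.

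Fix a lift of each chain. We process the faces in order of nondecreasing dimension and construct open convex sets $C_\tau$ such that $\overline{C_\tau}\cap B_\rho=\emptyset$ for all $\rho$ incomparable with $\tau$. For each chain $c=(\tau_0,\dots,\tau_r)$ with lift $(R_s)$, we also construct points
$$p_{c,s}\in\operatorname{relint}R_s\cap C_{\tau_0}\cap\dots\cap C_{\tau_s}.$$

On reaching $\tau$, consider each chain $c$ containing it, say with $\tau=\tau_s$. Choose $p_{c,s}\in\operatorname{relint}R_s$ in the open set $C_{\tau_0}\cap\dots\cap C_{\tau_{s-1}}$. For $s=0$ the second condition is void. For $s>0$ the choice is possible because this open set contains $p_{c,s-1}\in R_s$.

The convex hull $Q_\tau$ of the points just chosen is a compact subset of $E_\tau$. By (1), it misses $B_\rho$ for every $\rho$ incomparable with $\tau$. Since $Q_\tau\subset B_\tau$, it also misses $\overline{C_\rho}$ for every such $\rho$ already processed. Let $C_\tau$ be an open convex neighbourhood of $Q_\tau$ whose closure misses all these closed sets.

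At the end, incomparable faces have disjoint sets, and the sets of each chain have a common point. ∎

## 3. Two topological facts

For Sections 3 and 4, fix $m\ge4$ and put
$$l=\lfloor (m-1)/3\rfloor\ge1,\qquad k=m-l-1=\lceil(2m-2)/3\rceil\ge2l .$$
We first prove Theorem 1 for this $k$.

### A complex that forces linking

Let $K$ be the $k$-skeleton of the $m$-sphere $\partial\Delta^{k+1}*\partial\Delta^{l+1}$. It contains the disjoint spheres $S=\partial\Delta^{k+1}$ and $\gamma=\partial\Delta^{l+1}$. The next lemma is essentially due to Segal and Spież [8].

**Lemma 4.** *For every topological embedding $g:K\to\mathbb R^m$, the cycle $g(\gamma)$ is nonzero in $H_l(\mathbb R^m\setminus g(S))\cong\mathbb Z/2$.*

*Proof.* Let $\Phi$ consist of the complete $k$-skeleton on $k+l+3$ vertices, together with all simplices of dimension at most $l+1$ that contain one additional vertex $p$. We use the following result of Skopenkov and Tancer [10, §3], valid for $l<k$. For every general position PL map $\Phi\to\mathbb R^{k+l+1}$, the total number of intersection points of images of disjoint simplices with dimensions adding to $k+l+1$ is odd.

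Put $\Phi$ on the vertex set of $K$, with $p\in\Delta^{l+1}$. Every face of $\Phi$ other than $\Delta^{l+1}$ lies in $K$. Approximate $g$ by a general position PL map, so closely that disjoint simplices keep disjoint images and the linking number of $\gamma$ and $S$ is unchanged. Extend it generically over $\Delta^{l+1}$. All the intersections counted are between $\Delta^{l+1}$ and $S$, so the linking number is odd. ∎

### A complex that forbids two linkings

Let $D=[-1,1]^l$. In $\mathbb R^l\times\mathbb R^l$ put
$$\Sigma=\partial(D\times D),\quad \Sigma_1=D\times\partial D,\quad \Sigma_2=\partial D\times D,\quad \Lambda=\Sigma_1\cap\Sigma_2,$$
$$U_1=\{0\}\times\partial D\subset\Sigma_1,\qquad U_2=\partial D\times\{0\}\subset\Sigma_2 .$$
Triangulate $\Sigma$ by the barycentric subdivision of the boundary of the cube. All these sets are then subcomplexes, and $U_1,U_2$ are disjoint from $\Lambda$. With new vertices $o,v_1,v_2$ and the edge $e=v_1v_2$, define the $2l$-dimensional complex
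$$W=(o*\Sigma)\cup(v_1*\Sigma_1)\cup(v_2*\Sigma_2)\cup(e*\Lambda).$$
It contains the $l$-spheres
$$b_1=(o*U_2)\cup(v_2*U_2),\qquad b_2=(o*U_1)\cup(v_1*U_1).$$
The sum of all $2l$-simplices of $W$ is a cycle $[W]$. Indeed, the boundaries of the four pieces are
$$\Sigma_1+\Sigma_2,\qquad \Sigma_1+v_1*\Lambda,\qquad \Sigma_2+v_2*\Lambda,\qquad v_1*\Lambda+v_2*\Lambda.$$

**Lemma 5.** *Let $W$ be topologically embedded in $\mathbb R^m$. Let $S_1,S_2\subset\mathbb R^m$ be disjoint topological $k$-spheres with $S_i\cap W=\{v_i\}$. Then $b_i$ is zero in $H_l(\mathbb R^m\setminus S_i)$ for at least one $i\in\{1,2\}$.*

*Proof.* Let $Y$ be a space with closed subsets $Z_1,Z_2$ that have disjoint open neighbourhoods $N_1,N_2$. Put $M=Y\setminus(Z_1\cup Z_2)$ and $N=N_1\cup N_2$. The cup product on $M$ and excision give a pairing
$$H^l(Y\setminus Z_1,N_2)\otimes H^l(Y\setminus Z_2,N_1)\to H^{2l}(M,M\cap N)\cong H^{2l}(Y,N)\to H^{2l}(Y). \tag{2}$$
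It commutes with restriction to subspaces and with shrinking the $N_i$.

*The pairing on $W$.* Take $Y=W$ and $Z_i=\{v_i\}$, with small contractible neighbourhoods $N_i'$. The space $W\setminus\{v_1\}$ deformation retracts to $(o*\Sigma)\cup(v_2*\Sigma_2)$. These two cones meet in $\Sigma_2\simeq S^{l-1}$, so $W\setminus\{v_1\}\simeq S^l$. The same holds for $v_2$. Hence both factors in (2) are $\mathbb Z/2$. We claim that the pairing is nonzero.

Define $f=(f_1,f_2):W\setminus e\to\mathbb R^l\times\mathbb R^l$ in join coordinates by
$$f((1-s)z+so)=(1-s)z,\qquad f((1-s)z+sq)=\frac z{1-s}\qquad(z\in\Sigma,\ q\in e).$$
Near a point of $e\setminus\{v_1\}$ we have $z\in\Sigma_2$, so $\|f_1\|_\infty=1/(1-s)$. Thus $f_1$ extends continuously to a map $W\setminus\{v_1\}\to S^l=\mathbb R^l\cup\{\infty\}$ that equals $\infty$ on $e\setminus\{v_1\}$. Symmetrically, $f_2$ extends to $W\setminus\{v_2\}$.

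Let $\theta$ generate $H^l(S^l,S^l\setminus\{0\})$. The classes $f_1^*\theta$ and $f_2^*\theta$ define elements of the two factors in (2). The only common zero of $f_1$ and $f_2$ is $o$, and $f$ is a homeomorphism near $o$. So the pairing of these elements is the image of the generator of $H^{2l}(W,W\setminus\{o\})$. It takes the value $1$ on $[W]$, which proves the claim.

*The pairing on $\mathbb R^m$.* Suppose the lemma fails. Choose $\alpha_i\in H^l(\mathbb R^m\setminus S_i)$ with $\alpha_i(b_i)=1$. The sphere $S_2$ is a neighbourhood retract in $\mathbb R^m$, so a small open neighbourhood $N_2$ of it deforms into $S_2$ within $\mathbb R^m\setminus S_1$. Since $H^l(S_2)=0$, the class $\alpha_1$ lifts to $H^l(\mathbb R^m\setminus S_1,N_2)$. Likewise $\alpha_2$ lifts to $H^l(\mathbb R^m\setminus S_2,N_1)$, and we may take $N_1\cap N_2=\emptyset$.

The pairing of these lifts is zero because $H^{2l}(\mathbb R^m)=0$. Restrict them to $W$, taking $N_i'\subset N_i$. Both restrictions are nonzero because $\alpha_i(b_i)=1$. By the claim their pairing is nonzero, a contradiction. ∎

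## 4. Proof of Theorem 1

We attach two copies of $K$ to $W$ so that Lemma 4 contradicts Lemma 5. In our geometric model, $W$ crosses the sphere $S_i$, but only inside one flat convex piece of $S_i$. That whole piece will represent the vertex $v_i$.

### Step 1. A labelled model of $W$

Add two vertices $o_1,o_2$ and put
$$\Gamma_i=\Sigma_i\cup(o_i*U_i),\qquad W^+=W\cup(v_1*\Gamma_1)\cup(v_2*\Gamma_2).$$
Each $\Gamma_i$ separately is a geometric complex in $D\times D$, with $o_i$ at the origin. Define the $l$-spheres
$$a_1=(o*U_2)\cup(o_2*U_2),\qquad a_2=(o*U_1)\cup(o_1*U_1).$$
As chains in $W^+$,
$$a_1+b_1=\partial(v_2*o_2*U_2),\qquad a_2+b_2=\partial(v_1*o_1*U_1). \tag{3}$$

Write points of $\mathbb R^m$ as $(x,y,t,w)\in\mathbb R^l\times\mathbb R^l\times\mathbb R\times\mathbb R^{k-l}$. In the subspace $w=0$, consider
$$\hat\Gamma_1=\Gamma_1\times\{-3\},\qquad \hat\Gamma_2=\Gamma_2\times\{3\},\qquad \hat\Lambda=\Lambda\times[-3,3],$$
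$$\hat\Sigma=(\Sigma_1\times\{-3\})\cup\hat\Lambda\cup(\Sigma_2\times\{3\}).$$
With the product cell structures, these form a polyhedral complex on the boundary of the box $D\times D\times[-3,3]$.

Write $\mathbf e_1,\mathbf e_2$ for standard basis vectors, and put
$$P_1=(0,\,4\mathbf e_1,\,-3,\,\mathbf e_1),\qquad P_2=(3\mathbf e_1,\,0,\,2,\,\mathbf e_1+\omega).$$
Here $\omega=0$ if $l=1$, and $\omega=\mathbf e_2$ if $l\ge2$. The latter makes sense because $k-l\ge l$. Define
$$\mathcal G=(0*\hat\Sigma)\cup(P_1*\hat\Gamma_1)\cup(P_2*\hat\Gamma_2)\cup([P_1,P_2]*\hat\Lambda).$$

**Claim A.** *These joins form a polyhedral complex.*

The first piece is a cone from the centre of the box. The other three meet the hyperplane $w_1=0$ only in their bases, which lie on the boundary of the box. A point of these three pieces with $w_1=s\in(0,1)$ has the form $sq+(1-s)z$, with $q\in[P_1,P_2]$ and $z$ in the corresponding base. It suffices to show that $(q,z)$ is unique.

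Suppose $(q,z)\ne(q',z')$ give the same point. After interchanging them if necessary, both $q-q'$ and $z'-z$ are positive multiples of
$$P_2-P_1=(3\mathbf e_1,-4\mathbf e_1,5,\omega).$$
For $l\ge2$ this is impossible, since $z$ and $z'$ have $w=0$.

Let $l=1$. Since $q\ne P_1$, we have $z\in\hat\Gamma_2\cup\hat\Lambda$. Since $q'\ne P_2$, we have $z'\in\hat\Gamma_1\cup\hat\Lambda$. The inequality $t(z)<t(z')$ then forces $z,z'\in\hat\Lambda$. But no difference of two points of $\Lambda=\{\pm1\}^2$ is a positive multiple of $(3,-4)$. This proves Claim A.

Label $0$ by $o$ and $P_i$ by $v_i$. Label each vertex $(z,\pm3)$ by the vertex $z$ of $\Gamma_1$ or $\Gamma_2$ that it copies. For a simplex $\lambda\in\Lambda$ put $\hat\lambda=\lambda\times[-3,3]$. For any other simplex $\lambda$ of $\Gamma_1$ or $\Gamma_2$, let $\hat\lambda$ be its unique copy in $\hat\Gamma_1\cup\hat\Gamma_2$. Assign cells to the nonempty faces of $W^+$ as follows, allowing $\lambda=\emptyset$ in the joins:
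$$B_\lambda=\hat\lambda,\qquad B_{o*\lambda}=0*\hat\lambda,\qquad B_{e*\lambda}=[P_1,P_2]*\hat\lambda,$$
$$B_{v_1*\lambda}=P_1*(\lambda\times\{-3\}),\qquad B_{v_2*\lambda}=P_2*(\lambda\times\{3\}).$$
The sets $B_{v_i}=\{P_i\}$ will be enlarged in Step 3.

**Claim B.** *Every chain in $W^+$ has a lift in the sense of Lemma 3.*

A chain cannot have both a member containing $v_1$ but not $v_2$ and a member containing $v_2$ but not $v_1$. If some member contains exactly one of the two, let that vertex be $v_i$. The part of the largest member outside $\{o,v_1,v_2\}$ then lies in $\Gamma_i$. If there is no such member, choose any $i$ for which that part lies in $\Gamma_i$.

Now lift every member to a simplex by sending $o,v_1,v_2$ to $0,P_1,P_2$ and all other vertices to their copies in $\hat\Gamma_i$. By the formulas above, the lift of each member $\tau$ is a face of $B_\tau$. This proves Claim B.

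### Step 2. Two flats

Consider the $k$-dimensional affine subspaces
$$F_1=\{x=0,\ t+y_1=1\},\qquad F_2=\{y=0,\ t-x_1=-1\}.$$
We have $P_i\in F_i$. The function $h=t-x_1+y_1$ equals $1$ on $F_1$ and $-1$ on $F_2$, so the flats are disjoint.

**Claim C.** *If $\tau\in W^+$ and $v_i\notin\tau$, then $B_\tau\cap F_i=\emptyset$.*

For $i=1$, the cell $B_\tau$ lies in $\hat\Gamma_1$, in $P_2*\hat\Gamma_2$, or in $0*\hat\Sigma$. On the first set $t+y_1\le-2$. On the second $t+y_1\ge2$. A point of the third with $x=0$ lies in the cone over $\Sigma_1\times\{-3\}$, where $t+y_1\le0$.

For $i=2$, the cell lies in $\hat\Gamma_2$, in $P_1*\hat\Gamma_1$, or in $0*\hat\Sigma$. On the first set $t-x_1\ge2$. On the second $t-x_1\le-2$. At points of the third with $y=0$ we have $t-x_1\ge0$. This proves Claim C.

Let $\Pi=[-13,13]^m$. Let $A_i$ be the image of $F_i\cap\Pi$ under the homothety $z\mapsto(P_i+z)/2$. It is a convex polytope in $\operatorname{int}\Pi$. Since $\mathcal G\subset[-4,4]^m$, every $z\in\mathcal G$ satisfies $2z-P_i\in\operatorname{int}\Pi$. Hence
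$$\mathcal G\cap F_i\subset\operatorname{relint}A_i. \tag{4}$$

### Step 3. The complex $L$

*Copies of $K$.* The sphere $\partial\Delta^{k+1}*\partial\Delta^{l+1}$ is the boundary of a simplicial $(m+1)$-polytope. A Schlegel diagram embeds $K$ linearly in an $m$-simplex, one of whose faces is a $k$-face $\phi$ of $S$. So $K$ lies in a closed halfspace whose boundary contains $\phi$.

Apply an affine isomorphism that sends this halfspace to $\{h\ge1\}$, the affine hull of $\phi$ to $F_1$, and the barycentre of $\phi$ to $P_1$. Then dilate about $P_1$ by a large factor. Do the same with $\{h\le-1\}$, $F_2$ and $P_2$. We obtain disjoint copies $K_1,K_2$ of $K$, with spheres $S_i,\gamma_i\subset K_i$, such that
$$K_i\cap\Pi=S_i\cap\Pi=F_i\cap\Pi.$$

*Homologies from $a_i$ to $\gamma_i$.* The complex $a_1\cup a_2$ has no vertex in $\Lambda$. Its cells $B_\tau$ are therefore ordinary simplices, and we identify it with their union.

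The sphere $a_1$ bounds the pyramid with apex $0$ and base $D\times\{0\}\times\{3\}$. This pyramid meets $S_1$ transversally in the single point $(0,0,1,0)$. Similarly, $a_2$ bounds a pyramid meeting $S_2$ transversally in the single point $(0,0,-1,0)$. So $a_i$ is nonzero in $H_l(\mathbb R^m\setminus S_i)\cong\mathbb Z/2$. By Lemma 4, so is $\gamma_i$.

Let $u$ be the unit vector in the $w_1$-direction, and consider the prism
$$X_{\rm pr}=\{z-su: z\in a_1\cup a_2,\ 0\le s\le13\}\subset\Pi .$$
It meets $\mathcal G$ exactly in $a_1\cup a_2$, and it meets $\partial\Pi$ exactly in $(a_1\cup a_2)-13u$. It misses $F_1\cup F_2$ by Claim C, since both flats are invariant under translation by $u$.

Since $S_i\cap\Pi$ is convex and nonempty, the inclusion $S_i\subset S_i\cup\Pi$ is a homotopy equivalence. By Alexander duality,
$$H_l(\mathbb R^m\setminus(S_i\cup\Pi))\to H_l(\mathbb R^m\setminus S_i)$$
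is an isomorphism. Push $a_i-13u$ slightly out of $\Pi$ in the direction $-u$. The result is homologous to $\gamma_i$ outside $S_i\cup\Pi$. Hence there is a compact polyhedron
$$X_i\subset\mathbb R^m\setminus(S_i\cup\operatorname{int}\Pi),\qquad \dim X_i\le l+1,$$
in which $a_i-13u$ and $\gamma_i$ are homologous cycles. We allow $X_i$ to meet the other pieces outside $\operatorname{int}\Pi$.

*Triangulation.* Put
$$X_{\rm out}=X_1\cup X_2\cup\big((K_1\cup K_2)\setminus\operatorname{int}\Pi\big).$$
Triangulate this polyhedron linearly so that the following are subcomplexes:

- each $X_i$;
- each $\sigma\setminus\operatorname{int}\Pi$ for $\sigma\in K_i$;
- each $T_i:=F_i\cap\partial\Pi$;
- each $\sigma-13u$ for $\sigma\in a_1\cup a_2$.

Extend the triangulation over $X_{\rm pr}$ without subdividing $a_1\cup a_2$. To do so, take the prisms over the simplices of $a_1\cup a_2$ in order of increasing dimension, and cone the triangulated boundary of each from its centre.

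Now define the abstract simplicial complex
$$L=W^+\cup X_{\rm pr}\cup X_{\rm out}\cup(v_1*T_1)\cup(v_2*T_2).$$
Since $l+1\le2l\le k$, its dimension is $k$.

*The remaining cells.* For a simplex $\tau$ of $X_{\rm pr}\cup X_{\rm out}$, let $B_\tau$ be the simplex itself, with each vertex as its own label. For a nonempty $\lambda\in T_i$, let $B_{v_i*\lambda}$ be the frustum
$$\operatorname{conv}\big(\lambda\cup\tfrac12(P_i+\lambda)\big),$$
and label the vertices of $\frac12(P_i+\lambda)$ by $v_i$. Finally, replace $B_{v_i}=\{P_i\}$ by $B_{v_i}=A_i$.

### Step 4. The complex $\operatorname{sd}L$ is $m$-representable

The frusta belonging to $v_i$, with their faces, form a polyhedral subdivision of $(F_i\cap\Pi)\setminus\operatorname{relint}A_i$. They miss $\mathcal G$ by (4), they miss $X_{\rm pr}$, and they meet $X_{\rm out}$ exactly in $T_i$. Thus $\mathcal G$, $X_{\rm pr}$, $X_{\rm out}$ and the frusta together form a labelled polyhedral complex $\mathcal P$. Every $B_\tau$ other than $A_1,A_2$ is a cell of $\mathcal P$ with label set $\tau$.

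We check condition (i) of Lemma 3. Two intersecting cells share a vertex and hence a label, so only the sets $A_i$ need attention. We have $A_i\subset F_i\cap\operatorname{int}\Pi$. Hence $A_i$ misses $X_{\rm out}$, $X_{\rm pr}$, and everything in the other flat. By Claim C it also misses $B_\tau$ for $\tau\in W^+$ with $v_i\notin\tau$. All remaining faces contain $v_i$.

For condition (ii), consider the largest member of a chain.

- If it lies in $W^+$, use Claim B and $P_i\in A_i$.
- If it lies in $X_{\rm pr}\cup X_{\rm out}$, the chain is its own lift.
- If it is $v_i*\lambda$ with $\emptyset\ne\lambda\in T_i$, take $R_s=B_{\tau_s}$, with one exception: when $\tau_0=\{v_i\}$, let $R_0$ be a vertex of $B_{\tau_1}$ labelled $v_i$. That vertex lies in $A_i$.

By Lemma 3, $\operatorname{sd}L$ is the nerve of a family of open convex sets in $\mathbb R^m$.

### Step 5. The complex $L$ does not embed in $\mathbb R^m$

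The subcomplex $(K_i\setminus\operatorname{int}\Pi)\cup(v_i*T_i)$ of $L$ is isomorphic to a subdivision of $K_i$. We keep the names $S_i,\gamma_i$ for its two spheres. In $L$, the spheres $S_1,S_2$ are disjoint, $S_i\cap W^+=\{v_i\}$, and $S_i$ misses $X_{\rm pr}\cup X_i$. By (3) and Step 3, the cycles $b_i$, $a_i$ and $\gamma_i$ are homologous in $L\setminus S_i$.

Suppose $g:L\to\mathbb R^m$ is a topological embedding. By Lemma 4, $g(\gamma_i)$ is nonzero in $H_l(\mathbb R^m\setminus g(S_i))$ for both $i=1$ and $i=2$. Hence so is $g(b_i)$. This contradicts Lemma 5.

This proves Theorem 1 for $k=\lceil(2m-2)/3\rceil$. For a larger dimension $k'\le m$, add a disjoint $k'$-simplex to $L$ and a distant geometric copy of it to $\mathcal P$. ∎

## 5. Proof of Theorem 2

We use the following theorem of Fox, Gromov, Lafforgue, Naor and Pach [3]; see also [4, Theorem 1.1]. The case of two factors goes back to [2].

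**Density theorem.** *Let $E\subset(\mathbb R^N)^s$ be semialgebraic and let $\delta>0$. There is $c\in(0,1]$ with the following property. If $Y_1,\dots,Y_s\subset\mathbb R^N$ are finite and at least a $\delta$-fraction of $Y_1\times\dots\times Y_s$ lies in $E$, then there are $Y_i'\subset Y_i$ with $|Y_i'|\ge c|Y_i|$ and $Y_1'\times\dots\times Y_s'\subset E$.*

A complex is *flag* if every set of pairwise adjacent vertices is a face.

**Proposition 6.** *Let $J$ be a flag complex of dimension at most $d$, and let $m\ge1$. There is $\varepsilon>0$ such that if some $(d,\varepsilon)$-mixing complex is $m$-representable, then so is $J$.*

*Proof.* Let $J$ have vertices $1,\dots,r$, and put $\delta=1/(2|J|)$, where $|J|$ is the number of faces.

Encode an intersection of $r$ sets of the form $\{x\in\mathbb R^m:\langle a,x\rangle<b\}$ by its $r(m+1)$ coefficients. We allow $a=0$, so the whole space is such a set. Append one dummy coordinate, which will be used to keep the codes of different vertices distinct. By the Tarski–Seidenberg theorem, the condition that $s$ encoded sets have empty intersection is semialgebraic. Let $c$ satisfy the density theorem for $\delta$ and these conditions, for all $2\le s\le d+1$. Choose $\varepsilon>0$ with
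$$2(d+1)\varepsilon\le c,\qquad 3\varepsilon\binom r2<\frac12 .$$

Let $X$ be $(d,\varepsilon)$-mixing, with vertex set $V$ of size $n$, and let $(C_v)_{v\in V}$ represent it in $\mathbb R^m$. We may assume the sets are compact: choose a point in each nonempty intersection, and replace $C_v$ by the convex hull of the chosen points it contains. For distinct nonadjacent $u,v$, choose disjoint open halfspaces $H_{uv}\supset C_u$ and $H_{vu}\supset C_v$. For all other pairs put $H_{uv}=\mathbb R^m$.

Choose $z_1,\dots,z_r\in V$ independently and uniformly, and define
$$Q_i=\bigcap_{j\ne i,\ \{i,j\}\notin J}H_{z_iz_j}\ \supset\ C_{z_i}.$$
We show that with positive probability these convex sets represent $J$.

*Nonfaces.* For $i\ne j$, the vertices $z_i,z_j$ are equal or adjacent with probability at most $1/n+2\varepsilon\le3\varepsilon$. So with probability greater than $1/2$, the $z_i$ are distinct and pairwise nonadjacent. In that case $Q_i\cap Q_j=\emptyset$ whenever $\{i,j\}\notin J$. Since $J$ is flag, every nonface then has empty intersection.

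*Faces.* Each $Q_i$ is nonempty. Let $\sigma\in J$ have at least two vertices, and condition on all $z_j$ with $j\notin\sigma$. For $i\in\sigma$, every nonneighbour of $i$ lies outside $\sigma$. Hence $Q_i$ is now a function of $z_i$ alone.

Suppose that $\bigcap_{i\in\sigma}Q_i=\emptyset$ with conditional probability at least $\delta$. The density theorem gives sets $V_i\subset V$ for $i\in\sigma$, each of size at least $cn$, such that the intersection is empty for every choice of $z_i\in V_i$.

Add copies of $V$ to get $d+1$ sets. Greedily choose pairwise disjoint subsets of them of size $\lceil\varepsilon n\rceil\le2\varepsilon n$. The mixing property yields a face $\{z_i:i\in\sigma\}$ of $X$ with $z_i\in V_i$. For this choice,
$$\bigcap_{i\in\sigma}Q_i\supset\bigcap_{i\in\sigma}C_{z_i}\ne\emptyset,$$
a contradiction.

Thus each face has empty intersection with probability less than $\delta$, and the probability that some face does is less than $1/2$. So some choice of $z_1,\dots,z_r$ satisfies all face and nonface conditions. ∎

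**Proof of (a).** Apply Proposition 6 with $m=2d$ and with $J$ the barycentric subdivision of the $d$-skeleton of the $(2d+2)$-simplex. This complex is flag, and by [12] it is not $2d$-representable. ∎

**Proof of (b).** We use the standard deletion method. Put $s=d+1$. Choose an integer $C$ such that $\mu:=C\varepsilon^s>8\ln(s+1)$, and an integer $\Delta\ge16s^2C^2/\mu$. For large $n$, draw $Cn$ independent uniform tuples from $\{1,\dots,n\}^s$.

Fix disjoint sets $V_1,\dots,V_s$ of size at least $\varepsilon n$. By Chernoff's bound, fewer than $\mu n/2$ tuples lie in $V_1\times\dots\times V_s$ with probability at most $e^{-\mu n/8}$. There are at most $(s+1)^n$ choices of these sets. So with probability tending to $1$, every such product contains at least $\mu n/2$ tuples.

Delete every tuple that

1. has a repeated entry,
2. lies on a Berge cycle of length between $2$ and $g$, or
3. meets at least $\Delta$ other tuples.

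The expected number of the first kind is $O(1)$. The expected number of cycles of length $q$ is at most $n^q(Cn)^q(s^2/n^2)^q=O(1)$. A given tuple meets at most $s^2C$ others in expectation. By Markov's inequality, the expected number of the third kind is therefore at most $Cn\cdot s^2C/\Delta\le\mu n/16$.

For large $n$, the expected number of deletions is at most $\mu n/8$. So with probability at least $1/2$, at most $\mu n/4$ tuples are deleted.

Hence for some outcome the surviving tuples meet every product above and form a hypergraph of girth greater than $g$ and maximum degree at most $\Delta$. The complex they generate on $\{1,\dots,n\}$ has $O(n)$ edges, so it is $(d,\varepsilon)$-mixing for large $n$. By (a) it is not $2d$-representable. Discarding isolated vertices does not change this. ∎

**Proof of (c).** Let $H$ be a complex from (b) with $g=2$, so that its facets pairwise share at most one vertex. We place $H$ in a triangulated $d$-sphere, following a route used by Lee and Nevo [6] for colouring problems.

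First, $H$ embeds PL in $\mathbb R^d$. Since $d\ge3$, its vertex–facet incidence graph embeds linearly in $\mathbb R^d$. Each facet corresponds to a star of $d+1$ segments. Thicken each star to a PL $d$-ball that tapers to the $d+1$ endpoints, so that different balls meet only in common endpoints. PL homeomorphisms of $S^{d-1}$ act transitively on ordered $(d+1)$-tuples of distinct points, because $d-1\ge2$, and they extend over the ball by coning. So each facet maps PL homeomorphically onto its ball, with its vertices going to the prescribed endpoints.

Adiprasito and Patáková [1] proved that if a finite complex embeds PL in a PL manifold, then some triangulation of the manifold contains it as a subcomplex. Thus $H$ is a subcomplex of a triangulation $M$ of $S^d$. Stellarly subdivide all faces of $M$ not in $H$, in order of decreasing dimension. This makes $H$ an induced subcomplex.

Next subdivide one facet outside $H$, keeping its boundary fixed, so that some $d$-simplex $\sigma$ lies in its interior. A Schlegel diagram of a cross-polytope does this. By the generalized Schoenflies theorem, $M\setminus\operatorname{int}\sigma$ is a $d$-ball with boundary $\partial\sigma$. It contains $H$ as an induced subcomplex disjoint from that boundary.

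Given a $d$-dimensional complex $X$, replace one of its $d$-simplices by this ball. The result is homeomorphic to $X$ and contains $H$ as an induced subcomplex. Representability passes to induced subcomplexes, so the result is not $2d$-representable. ∎
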